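\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\bq}{\mathbf q}
\newcommand{\sH}{\mathsf H}
\newcommand{\ep}{\varepsilon}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\DT}{DT}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
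\title[BPS state counting and black hole entropy]{BPS State Counting and Black Hole Entropy on Schoen's Calabi--Yau 3-fold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Gopakumar--Vafa invariants of a simply connected Calabi--Yau 3-fold, the fiber product of two rational elliptic surfaces, reproduce the Bekenstein--Hawking entropy of five-dimensional black holes, as predicted by Katz, Klemm and Vafa. We determine the asymptotics of the total BPS index when all charges grow at the same rate. The formula contains the area term with its exact constant, the correction by $c_2/8$, and the logarithmic correction.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a simply connected projective Calabi--Yau 3-fold. Its Gromov--Witten invariants $N_g(\beta)$ define BPS numbers $n_g(\beta)$ through the Gopakumar--Vafa formula \cite{GV}
\begin{equation}\label{eq:gv}
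\sum_{g,\beta}N_g(\beta)\lambda^{2g-2}\bq^\beta=\sum_{g,\beta}\sum_{j\ge1}\frac{n_g(\beta)}{j}\Big(2\sin\frac{j\lambda}2\Big)^{2g-2}\bq^{j\beta}.
\end{equation}
These are integers, and they vanish for large $g$ \cite{IP,DIW}. Hosono, Saito and Takahashi \cite{HST} proposed a space of states behind them, later modified in \cite{MT}. It is a representation $\bigoplus_g I_g\otimes R_g(\beta)$ of $(sl_2)_L\times(sl_2)_R$, where $I_g$ is the cohomology of a $g$-dimensional abelian variety and $n_g=\Tr_{R_g}(-1)^{2H_R}$. The trace of $(-1)^{2H_R}$ on the whole space is the \emph{total BPS index}
\[
\boxed{\ \Omega(\beta):=\sum_{g\ge0}4^g\,n_g(\beta).\ }
\]
We take \eqref{eq:gv} as the definition of $n_g(\beta)$.

A main reason for counting these states is that, for large charge, they should be the microstates of a black hole. For an ample class $H$ put
\[
\Omega_H(d):=\sum_{H\cdot\beta=d}\Omega(\beta),\qquad s_H(d):=\frac{2\sqrt2\,\pi}{3}\,\frac{d^{3/2}}{\sqrt{H^3}}.
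\]
The number $s_H(d)$ is a quarter of the horizon area. Summed over the spins, the prediction of Katz, Klemm and Vafa reads as follows.

\begin{conj}[\cite{KKV}]\label{conj}
$\log\Omega_H(d)\sim s_H(d)$ as $d\to\infty$ through the degrees which occur.
\end{conj}

Supergravity also predicts that the first correction replaces $d$ by $d+c_2\cdot H/8$ \cite{GHLS,CDKL}. There is good numerical evidence \cite{HKMT,AKP}. The analogous count for $K3\times T^2$ goes back to Strominger and Vafa \cite{SV}. For elliptic 3-folds, Vafa \cite{Va} obtained the entropy from Cardy's formula. That argument needs the fiber degree to be much larger than the \emph{square} of the base degree, so it does not reach the classes which dominate $\Omega_H(d)$. We know of no earlier proof of Conjecture \ref{conj} for a simply connected 3-fold.

\begin{thm}\label{thm:degree}
Let $X=R\times_{\PP^1}S$ be the fiber product of two general rational elliptic surfaces. Let $H$ be a primitive ample class in the lattice spanned by $\mathrm{Pic}(S)$ and a section of $X\to S$. Then $\Omega_H(d)>0$ for large $d$, and
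\[
\boxed{\ \log\Omega_H(d)=s_H\Big(d+\frac{c_2(X)\cdot H}{8}\Big)+\frac54\log d+O(1).\ }
\]
\end{thm}

This follows from an asymptotic formula for each charge (Theorem \ref{thm:main}). We do not treat individual spins, and we always sum over the eight charges coming from the Mordell--Weil lattice of $R$.

The total index is read off from \eqref{eq:gv} at $\lambda=\pi$. There the partition function gives modular forms for $\Gamma_0(2)$, with poles of order about $d^2$ at the cusp $0$. To control these poles uniformly we have to
\begin{enumerate}
\item identify the expansion at this cusp with a count of rank two sheaves,
\item compute all but $O(d)$ of its polar terms, by Bogomolov's inequality and wall-crossing,
\item bound the remaining terms, by an induction which lowers the degree over $\PP^1$ by a factor $3/4$ at each step.
\end{enumerate}
Step (1) builds on \cite{Br,BM,OS,To} and on the modularity theorem of Oberdieck and Pixton \cite{OP}. The idea of describing polar terms by bound states comes from Denef and Moore \cite{DM}, and that of extending Cardy's range by controlling them from \cite{HKS}.

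Section 2 states the main theorems. Sections 3 and 4 carry out (1) and (2). Section 5 proves the linear relations used in (3), and Section 6 contains the estimates.

\section{Schoen's 3-fold and the main theorems}

The 3-fold $X$ is simply connected, with $h^{1,1}=19$ and Euler number $0$. The projection $\pi:X\to S$ is an elliptic fibration with integral fibers. Let $F$ be its fiber class and $\sigma\simeq S$ a section. We omit $\pi^*$ from the notation and set $f=-K_S$ and $D=\sigma+f/2$. Let $E_8\subset H^2(R,\Z)$ be the orthogonal complement of the section and the fiber, with positive norm $|\alpha|^2$. Then $H^2(X,\Z)=\Z\sigma\oplus H^2(S,\Z)\oplus E_8$, and for $\alpha\in E_8$
\[
D^2=D\alpha=f\alpha=0,\qquad \alpha^2=-|\alpha|^2Df,\qquad c_2:=c_2(X)=12(F+Df).
\]

\begin{defn}
The \emph{charge} of a curve class $\beta$ is the pair $(b,\nu)=(\pi_*\beta,D\cdot\beta)$, which we identify with $Db+\nu F$. We put
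\[
k=f\cdot b,\qquad n=\nu+\tfrac k2,\qquad I=I(b)=\tfrac12(b^2-k),\qquad \bq^\beta=Q^bq^\nu .
\]
Unless stated otherwise, $\beta$ denotes a charge, and invariants are summed over the curve classes with that charge.
\end{defn}

The effective charges form the monoid $\cC=\{b\text{ effective},\ n\ge0\}$. We have $\sigma\cdot\beta=n-k$, and a curve of class $b$ in $\sigma$ has charge $\sigma_*b=(b,-k/2)$.

A \emph{polarization} will mean a real ample class $J=tD+A$ with $A\in H^2(S,\mathbb R)$. Ampleness means that $t>0$ and that $A-tf/2$ is ample. We have $J\cdot\beta=t\nu+A\cdot b$ and $J^3=3tA^2$. For $\nu\ge0$ and $b$ in the positive cone of $S$, define the entropy $\cS(b,\nu)=\pi\sqrt{2\nu b^2}$. The Hodge index theorem and the inequality of arithmetic and geometric means give
\begin{equation}\label{eq:amgm}
\cS(\beta)\le s_J(J\cdot\beta),\qquad\text{with equality if $\beta$ is proportional to $J^2$.}
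\end{equation}
The classes $J^2$ fill the \emph{attractor cone}
\[
\mathcal A=\{(b,\nu):\ \nu>0,\ b^2>0,\ b-\tfrac{b^2}{4\nu}f\text{ is ample}\}.
\]
Taking the square of the ample class shows that $\nu>k/2$ on $\mathcal A$.

\begin{thm}\label{thm:main}
As $\beta=(b,\nu)\to\infty$ in any closed subcone of $\mathcal A\cup\{0\}$,
\[
\boxed{\ \Omega(\beta)\sim 2^{-13/4}\,\nu^{9/4}\,(b^2)^{-7/4}\exp\cS\Big(\beta+\frac{c_2}{8}\Big),\ }
\]
where $\beta+c_2/8=(b+\frac32f,\ \nu+\frac32)$.
\end{thm}

\begin{thm}\label{thm:upper}
For every polarization $J$ and every charge $\beta\in\cC$ with $d=J\cdot\beta\ge2$, we have $\log|\Omega(\beta)|\le s_J(d)+Cd\log^2d$. The constant $C$ is locally uniform in $J$.
\end{thm}

Let $Z=\sum I_{m,\beta}(-y)^m\bq^\beta=\sum_bZ_bQ^b$ be the Donaldson--Thomas series of ideal sheaves. Put $\cF_g=\sum_{\beta\neq0}N_g(\beta)\bq^\beta$ and $\langle j\rangle=2-y^j-y^{-j}$. For $\xi\in H^2(X)$, let $\partial_\xi$ multiply the contribution of each curve class $\beta$ by $\xi\cdot\beta$, before the summation into charges. Odd derivatives along $E_8$ vanish, because the fiberwise inversion acts on $E_8$ by $-1$. We use three known results.

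\smallskip\noindent
{\bf (A)} (\cite{Pa,IP,DIW}) The coefficients of $Z$ are rational functions of $y$, and
\[
\log Z=\sum_{g,\beta,j}\tfrac1j\,n_g(\beta)\langle j\rangle^{g-1}\bq^{j\beta}=\sum_g\cF_g\lambda^{2g-2}\qquad(y=e^{i\lambda}).
\]

\noindent
{\bf (B)} (\cite[Theorem 1, Corollary 1]{OP}) Put $q=e^{2\pi i\tau}$, $y=e^{2\pi iz}$ and $\psi_b=q^{-1/2}Z_b$. The Laurent coefficients of $\psi_b$ at $z=0$ are holomorphic in $\tau$. As a Laurent series in $z$, $\psi_b$ obeys the modular transformation law of a Jacobi form of weight $-6$, index $I$ and character $\kappa^{k+1}$. Here $\kappa$ is the character of $\eta^{12}$, that is, the sign of $SL_2(\Z/2)$. After applying $e^{2\pi iz\partial_\alpha}$, the same holds with index $I+k|\alpha|^2/2$. The part of $Z$ with $k=0$ is $\prod_j(1-q^j)^{-12}(1-Q^{jf})^{-12}$.

\smallskip\noindent
{\bf (C)} $|N_0(\beta)|\le C^{J\cdot\beta}$ for every curve class $\beta$. Indeed, quantum cohomology converges for projective toric manifolds, and convergence is preserved on twisting by a nef line bundle \cite{Ir}. The product $R\times S$ is deformation equivalent to a toric manifold, $X\subset R\times S$ is a member of a free linear system, and $H_2(X)$ injects into $H_2(R\times S)$.

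\section{Fourier--Mukai transforms and Jacobi forms}

Write a Mukai vector $\ch\cdot\sqrt{\mathrm{td}_X}$ as $u_0+Du_1$ plus an element of $E_8\cdot H^*(S,\Q)$, with $u_i\in H^*(S,\Q)$. For $\ch=(1,0,-\beta,-m)$ we get
\begin{equation}\label{eq:u}
u_0=1-(\nu-\tfrac12)\pt,\qquad u_1=-B-m\,\pt,\qquad B=b-\tfrac f2,\quad B^2=2I.
\end{equation}
Let $\Phi$ be the relative Fourier--Mukai transform \cite{BM}. It takes points to rank one sheaves of degree $0$ on fibers, $\cO_\sigma$ to $\cO_X$, and $\cO_X$ to $\cO_\sigma(-f)[-1]$. It is linear over $D^b(S)$, so it acts by $(u_0,u_1)\mapsto e^{-f/2}(u_1,-u_0)$. Tensoring by $\cO(\sigma)$ acts by $(u_0,u_1)\mapsto e^{-f/2}(u_0,u_0+u_1)$. Both functors preserve the orthogonal summand $E_8\cdot H^*(S)$ and its part in $H^4$.

Hence each $\gamma=\left(\begin{smallmatrix}r&c\\ d&e\end{smallmatrix}\right)\in SL_2(\Z)$ lifts to an equivalence $\Phi_\gamma$ which acts on $(u_0,u_1)$ by $\gamma$ times a power of $e^{f/2}$. The parity of this power is given by $\kappa(\gamma)$.

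\begin{defn}
For $r>0$, let $\DT_\gamma(b,\nu,m)$ be the Donaldson--Thomas count of torsion free sheaves which are stable on the generic fiber of $\pi$ and have class $\Phi_\gamma(1,0,-\beta,-m)$, for some $\beta$ of charge $(b,\nu)$. These sheaves have rank $r$ and fiber degree $d$. The series
\[
\psi_b^s=\sum_{\nu,m}\DT_\gamma(b,\nu,m)(-y)^mq^{\nu-1/2}
\]
depends only on $s=c/r$, and $\psi^0_b=\psi_b$.
\end{defn}

Let $\Delta=\ch_1^2-2r\ch_2$. Stability on the generic fiber is slope stability for $\omega=D+MA$, where $A$ is ample on $S$ and $M$ is large in terms of $r$, $\pi_*\Delta$ and an upper bound for $D\cdot\Delta$. Indeed, a wall $\xi\omega^2=0$ with $\xi\cdot F\ne0$ has $-\xi^2\omega\ge\frac34M^2A^2$, while Bogomolov's inequality bounds this quantity by $O(M)$. By Bogomolov's inequality and boundedness \cite{La}, the exponent $\nu+sm$ is therefore bounded below in $\psi_b^s$, and each of its values involves finitely many $\ch_2$. The variable which records $-\ch_3$ is $w=(-y)^rq^{-c}$.

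The Jacobi property below was conjectured by Huang, Katz and Klemm \cite{HKK}; see \cite{OS} for the approach through $\Phi$. We need it together with the expansion along $z=\tau/2$.

\begin{prop}\label{prop:jacobi}
For each $b\in H^2(S,\Z)$, $\psi_b$ is a meromorphic Jacobi form, even in $z$, with poles only at torsion points. For $s\in\Q$, the part of $\psi_b^s$ with given $\nu+sm$ is a monomial times a rational function of $w$. The Laurent expansion of $\psi_b$ at $z=s\tau$ is obtained by expanding these rational functions.
\end{prop}

For the proof we recall Toda's wall-crossing. Let $U$ be an interval $(u,\infty]$ or $[u,\infty]$. An \emph{$L_U$-object} is a complex $G$ with cohomology in degrees $0$ and $1$, with $H^0(G)$ slope stable and $\dim H^1(G)\le1$, subject to the following condition. For every semistable sheaf $K$ of dimension $\le1$,
\[
\Hom(K[-1],G)=0\ \text{ if }\ \tfrac{\chi(K)}{\omega\cdot[K]}\in U,\qquad \Hom(G,K[-1])=0\ \text{ otherwise.}
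\]
Fix $r$ and $c_1$. We may choose an integral $\omega$ as above, up to scale, with $\gcd(r,c_1\omega^2)=1$. Weight $\ch=(r,c_1,-\beta,-j)$ by $w^jt^\beta$. Since $X$ has Euler number $0$, the proofs of the DT/PT and rationality theorems in \cite{To} give
\begin{equation}\label{eq:toda}
\DT=\exp\Big(\sum_{\beta>0,\ j/\omega\beta\in U}(-1)^{rj-c_1\beta-1}(rj-c_1\beta)\,\mathsf N_{j,\beta}\,w^jt^\beta\Big)\cdot L_U .
\end{equation}
(Toda cuts at slope $0$; the position of the cut plays no role in the argument.) The $t^\beta$-coefficients of the series $L_U$ counting $L_U$-objects are Laurent polynomials. The derived dual takes $L_U$-objects to objects of the same kind for the opposite cut. The invariants $\mathsf N_{j,\beta}$ of one-dimensional sheaves are unchanged by $j\mapsto-j$ and by twisting with line bundles.

By (B), the coefficients of $Z_0$ have no poles. The case $r=1$ of \eqref{eq:toda} and periodicity then force $\mathsf N_{j,\beta}=0$ whenever $\pi_*\beta=0$.

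Fix a very ample $H_0$ on $S$, and let $T$ be the preimage of a general curve in $|H_0|$. For a class $E$ on $T$ put $\ell(E)=\frac12(\chi(\cO_T)-\chi(E,E))$. This number is invariant under the $\Phi_\gamma$, and it equals $\ell:=H_0\cdot b$ on the restrictions of all sheaves counted by $\psi_b^s$. Let $E$ be torsion free on $T$ and stable on the generic fiber, of rank $r$ and fiber degree $d$. Let $K$ be a sheaf supported on fibers, with multiplicity $r'$ and $\chi(K)=d'$. Then
\begin{equation}\label{eq:ell}
\ell(E)\ge0,\qquad \ell(E-K)=\ell(E)+rd'-r'd .
\end{equation}
The inequality holds because $\Hom(E,E\otimes K_T)=H^0(K_T)$ and $H^1(\cO_T)\subset\mathrm{Ext}^1(E,E)$. The equality is Riemann--Roch. In particular we may assume $\ell\ge0$.

\begin{lem}\label{lem:fm}
If $d>\ell$, then $\Phi$ identifies the sheaves counted by $\DT_\gamma(b,\nu,m)$ with the $L_{(0,\infty]}$-objects of the transformed classes. Consequently $\psi_b^{c/r}=\psi_b^{e/d}$.
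\end{lem}

\begin{proof}
We use the following standard facts \cite{Br,BM}. The functor $\Phi$ takes semistable fiber sheaves of slope in $(0,\infty]$ to those of slope $\le0$, and $\Phi[1]$ does the opposite. Both $\Phi$ and $\Phi^{-1}[-1]$ take a torsion free sheaf to a complex in degrees $0,1$ with torsion free $H^0$. Finally, $\Phi E$ is a sheaf if $E$ has no map to a stable fiber sheaf of slope $0$.

Let $E$ be counted by $\DT_\gamma$, and put $G=\Phi E$. A nonzero quotient of $E|_T$ supported on a fiber, with $d'\le0$, would have a kernel $E'$ with $\ell(E')\le\ell-d<0$. So $H^1(G)$ vanishes on $T$, and is supported on finitely many fibers. For a semistable fiber sheaf $K$ of slope $\le0$, $\Phi^{-1}K$ is a sheaf, so $\Hom(G,K[-1])=0$. This gives the second condition. A semistable $K$ of positive slope is an extension of a fiber sheaf with positive Harder--Narasimhan slopes by a sheaf finite over $S$. Hence $\Phi^{-1}K[-1]$ is a torsion sheaf, and $\Hom(K[-1],G)=0$.

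Conversely, let $G$ be an $L_{(0,\infty]}$-object of rank $d$ and fiber degree $-r$. By \eqref{eq:ell} and $d>\ell$, $H^1(G)$ vanishes on $T$. So it is a fiber sheaf with positive slopes. The sheaf $H^{-1}(\Phi^{-1}H^0(G))$ is torsion free and generically zero. Hence $E=\Phi^{-1}G$ is a sheaf, and the conditions on $G$ show that it has no subsheaf supported on a fiber.

If $E$ had other torsion, $E|_T$ would contain a stable fiber sheaf. Its slope would be $\le0$, since $G|_T$ is torsion free. This would give a non-split extension of a stable fiber sheaf of positive slope by $G|_T$. Its quotient $G'$ by torsion contains $G|_T$, with a cokernel having $\chi\ge1$. Then \eqref{eq:ell} gives $\ell\ge\ell(G')+d\ge d$, a contradiction.

Finally, in rank $d$ a class $\beta$ in the exponential of \eqref{eq:toda} raises $\ell$ by $d\,H_0\cdot\pi_*\beta\ge d>\ell$. So the exponential does not contribute, and $\DT=L_{(0,\infty]}$ in these classes.
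\end{proof}

\noindent{\it Proof of Proposition \ref{prop:jacobi}.}
The classes in the exponential of \eqref{eq:toda} which contribute to $\psi_b^{c/r}$ satisfy $\sum H_0\cdot\pi_*\beta\le\ell/r$. By periodicity of $\mathsf N$, the parts of $\psi_b^{c/r}$ are rational in $w$, with denominator dividing $(1-w^{2\,\ell!})^{2\ell}$. They are Laurent polynomials if $r>\ell$. So
\[
\Theta=\theta_1\big(\tau,2(\ell!)^2z\big)^{2\ell}
\]
clears the denominators for all $s$ at once.

Put $\Xi^s=\Theta\psi_b^s$. The sum over all $j\in\Z$ of the terms in the exponent of \eqref{eq:toda} is zero as a rational function. Duality therefore gives $\Xi^s(q,y)=\Xi^{-s}(q,y^{-1})$. With Lemma \ref{lem:fm}, this shows that $\Xi^s=\Xi^{s'}$ whenever $s$ and $s'$ are Farey neighbours and one of them has denominator greater than $\ell$. Inserting mediants, we conclude that $\Xi=\Xi^s$ is independent of $s$.

For $\gamma=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, multiplication by $e^B$ returns $\gamma(u_0,u_1)$ to the form \eqref{eq:u}, with $(\nu,m)$ replaced by $(\nu+m+I,m+2I)$. So $\Xi^1=\Xi^0$ is the elliptic transformation law for $\Xi$. Thus $\Xi$ is a finite combination of even theta functions, with formal $q$-series as coefficients.

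The Wronskian of these theta functions at $z=0$ is a power of $\eta$, and the Taylor coefficients of $\Xi$ converge by (B). Hence $\Xi$ is holomorphic. The modular law for $\psi_b=\Xi/\Theta$ holds near $z=0$ by (B), and so everywhere. The last assertion follows from $\Xi=\Theta\psi^s_b$. \qed

\section{Wall-crossing in rank two}

Take $\gamma=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, and write $\psi^{1/2}_b$ in the form
\[
\Psi_b(p,\lambda)=\sum_{\nu,m}(-1)^m\DT_\gamma(b,\nu,m)\,p^{\,2\nu-1+m+I/2}\,e^{i\lambda(m+I)/2}.
\]
Each coefficient of $p$ is to be expanded at $\lambda=0$. Call a monomial $Q^bp^j$ \emph{deep} if $j<-1-k/4$. Let $\flat$ denote the substitution $\bq^\beta\mapsto(-1)^kQ^{2b}p^\nu$.

Call $\xi=aD-x+2\alpha$ a \emph{wall} if $a>0$ is odd, $\alpha\in E_8$, and $x\in\frac f2+H^2(S,\Z)$ satisfies $x^2>0$ and $x\cdot f>0$. For a wall put
\begin{align*}
b_\xi&=ax-\tfrac32f+2|\alpha|^2f,\qquad \epsilon_\xi=(-1)^{I(b_\xi)+\chi(\cO(\xi))-1},\\
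W_\xi&=\Big(\chi(\cO(\xi))-2\partial_\xi\cF_1+\tfrac16\partial_\xi^3\cF_0\Big)\exp\Big(2\cF_1-\tfrac14\partial_\xi^2\cF_0\Big).
\end{align*}

\begin{prop}\label{prop:wall}
The series $\sum_b\Psi_bQ^b$ has the same deep terms as a series of the form
\[
e^{2\cF_0^\flat/\lambda^2}\sum_{\xi\ \mathrm{wall}}\epsilon_\xi\,Q^{b_\xi}p^{-1-x^2/4}\big(W_\xi^\flat+O(\lambda)\big).
\]
\end{prop}

\begin{proof}
Consider a class $v$ contributing to $Q^bp^j$. By \eqref{eq:u}, the Mukai vector of $v\,e^{-c_1/2}$ has components $(2-j\,\pt,\ -\frac B2-\frac{m+I}2\pt)$. Therefore
\begin{equation}\label{eq:disc}
\pi_*\Delta=2b+3f,\qquad D\cdot\Delta=4j+4,\qquad \ch_3(v\,e^{-c_1/2})=-\tfrac12(m+I).
\end{equation}
So the term is deep exactly when $\Delta$ is negative on the nef class $\sigma+f=D+f/2$. In that case Bogomolov's inequality excludes semistable sheaves for $\omega_M=\omega+M(\sigma+f)$, for all large $M$.

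Move the curve class defining the slope from $\omega^2$ to $\omega\omega_M$, and then to $\omega_M^2$. Finitely many walls are met. A strictly semistable sheaf has two factors $\mathcal I_i\otimes L_i$ of rank one, where $\ch(\mathcal I_i)=(1,0,-\beta_i,-m_i)$. Order them so that $\xi=L_1-L_2=aD-x+2\alpha$ has $a>0$; note that $a$ is odd.

We have $\Delta=4(\beta_1+\beta_2)-\xi^2$, and hence
\[
x^2-a\,x\cdot f=\xi^2(\sigma+f)>0 .
\]
By the Hodge index theorem, $x\cdot f\ne0$. At the start of the path $\xi$ has positive slope. At the end its slope has the sign of $\xi(\sigma+f)^2=-x\cdot f$, because there are no walls for larger $M$. Thus the sign changes exactly when $\xi$ is a wall in the above sense.

The Joyce--Song formula \cite{JS} now gives
\[
\DT(v)=\sum(-1)^{\chi-1}\chi\,I_{m_1,\beta_1}I_{m_2,\beta_2},\qquad \chi=\chi(\cO(\xi))-\xi(\beta_1+\beta_2)-m_1+m_2,
\]
summed over the decompositions of $v$ in which $\xi$ is a wall. In terms of these data, \eqref{eq:disc} reads
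\[
b=b_\xi+2(b_1+b_2),\quad j=-1-\tfrac{x^2}4+\nu_1+\nu_2,\quad m+I=\xi(\beta_1-\beta_2)+2(m_1+m_2).
\]
The first equation implies $\xi\equiv c_1(v)$ modulo $2$, so there is no further constraint. We also have
\begin{equation}\label{eq:parity}
I(b+2b')\equiv I(b)+f\cdot b'\pmod 2 .
\end{equation}
The total sign $(-1)^{m+\chi-1}$ is therefore $\epsilon_\xi(-1)^{k_1+k_2+m_1+m_2}$.

Put $Z_\pm=e^{\pm i\lambda\partial_\xi/2}Z$, with $y=e^{i\lambda}$. Without the factor $\chi$, the sum over $\beta_i$ and $m_i$ is $(Z_+Z_-)^\flat$, and by (A)
\[
Z_+Z_-=\exp\big(2\cF_0/\lambda^2+2\cF_1-\tfrac14\partial_\xi^2\cF_0+O(\lambda^2)\big).
\]
Inserting $\chi$ multiplies this by
\[
\chi(\cO(\xi))-\Big(2\cos\tfrac{\lambda\partial_\xi}2\;\partial_\xi+2\sin\tfrac{\lambda\partial_\xi}2\;\partial_\lambda\Big)\log Z .
\]
The terms in $\lambda^{-2}$ cancel, and the value at $\lambda=0$ is $\chi(\cO(\xi))-2\partial_\xi\cF_1+\frac16\partial_\xi^3\cF_0$.
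\end{proof}

The \emph{principal term} of $\Psi_b$ is the one with $a=1$, $\alpha=0$ and $b_1=b_2=0$. Here $x=b+\frac32f$, $\chi(\cO(\xi))=\frac{x^2}2+1-k$ and $\epsilon_\xi=(-1)^k$. Writing $\prod_j(1-p^j)^{-24}=\sum_j c_{24}(j)p^j$, the principal term is $(-1)^k$ times
\begin{equation}\label{eq:principal}
\sum_{j\ge0}c_{24}(j)\Big(\frac{x^2}2+1-k-j\Big)p^{\,j-1-x^2/4}.
\end{equation}

\begin{exmp}
Let $b$ be a section of $S$ plus $2f$. The deep part of \eqref{eq:principal} is $3p^{-5/2}+48p^{-3/2}$. The terms with $b_1+b_2=f$ add $48p^{-3/2}$. The resulting coefficients $3$ and $96$ agree with the formula for $k=1$ in terms of the Igusa cusp form \cite{OP}.
\end{exmp}

\section{Charges which are negative on the section}

Fix a polarization $J$ and a large number $\Lambda$. We write $\deg\beta=J\cdot\beta$ and $|b|=\deg\sigma_*b$, and consider only charges of degree $O(\Lambda)$. Constants $C,c>0$ may change from line to line. They are independent of $\Lambda$ and locally uniform in $J$.

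\begin{defn}
A matrix $(M_{\beta\beta'})$ is \emph{moderate} if it vanishes unless $\beta-\beta'\in\cC$, and $|M_{\beta\beta'}|\le\Lambda^{C\deg(\beta-\beta')}$. A series $\sum c_{\beta,l}\,\bq^\beta\ep^l$ is \emph{moderate} if $|c_{\beta,l}|\le\Lambda^{C(\deg\beta+|l|)}$, and $c_{\beta,l}=0$ for $l<-C\deg\beta$.
\end{defn}

A charge $\beta$ has at most $C^{\deg\beta}$ ordered decompositions into nonzero elements of $\cC$. So moderation is preserved by products, by $\exp$ and $\log$, and by inverting unitriangular matrices.

Put $y=\pm e^{i\ep}$. By (A),
\begin{equation}\label{eq:reg}
Z=e^{\Pi^\pm/\ep^2}\big(Y^\pm+O(\ep)\big),\qquad \Pi^+=\cF_0(\bq),\quad \Pi^-=\tfrac18\cF_0(\bq^2),\quad Y^+=e^{\cF_1}.
\end{equation}
The series $Y^-$ contains the total indices. By (C), $\Pi^\pm$ is moderate. Call $\beta$ \emph{negative} if $\sigma\cdot\beta<0$, that is, if $n<k$.

\begin{prop}\label{prop:negative}
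There are moderate matrices $\cL^\pm$ such that $Y^\pm_\beta=\sum_{\beta'}\cL^\pm_{\beta\beta'}Y^\pm_{\beta'}$ for every negative $\beta$, where the sum is over non-negative $\beta'$.
\end{prop}

\begin{proof}
{\it Step 1: a universal subspace.} Degenerate $X$ to the normal cone of $\sigma$. The new component is $\PP(K_S\oplus\cO)$. Its relative ideal sheaves with $d$ points of contact have proper moduli spaces of virtual dimension $2d=\dim\mathrm{Hilb}^d(S)$. So their virtual classes push forward to multiples of $[\mathrm{Hilb}^d(S)]$. Let $V_d=1+\sum_{b>0}V_{d,b}(y)\,\bq^{\sigma_*b}$ be the generating series of these multiples, divided by its nonzero term with $b=0$. The degeneration formula \cite{LW} shows that $Z$ lies in
\[
\cK=\Big\{\sum_{\sigma\cdot\beta\ge0}c_\beta(y)\,\bq^\beta\,V_{\sigma\cdot\beta}\Big\}.
\]

A \emph{triangular basis} of such a space is a basis of the form $\bq^\beta+(\text{terms of higher degree})$, indexed by the non-negative $\beta$. Let $M_+$ and $M_-$ be the non-negative and negative rows of its matrix. Then $M_-M_+^{-1}$ expresses the negative coefficients of any element through the non-negative ones. It does not depend on the basis.

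{\it Step 2: a toric basis.} The series $V_d$ are deformation invariants of $S$. Deform $S$ to the toric surface $S'$ with rays $(0,1)$, $(\pm1,0)$ and $(-j,-1)$ for $0\le j\le8$. By semicontinuity its effective cone contains that of $S$. For the rest of the proof we allow $b$ to be effective on $S'$, and measure its degree by an ample class of $S'$. On $\cC$ the two degrees are comparable.

To the toric diagram of $K_{S'}$ add the triangles with vertices $(1,0)$, $(j-1,1)$, $(j,1)$ for $1\le j\le r$. This attaches to $S'$ a transverse $(-1,-1)$-curve, followed by a chain of $(0,-2)$-curves. Let $t_j$ be the variable of the sum of the first $j$ of these curves; it has degree $1$ on $S'$.

Step 1 applies equivariantly to this toric 3-fold, as in \cite{MOOP}, since the dimension count takes place on the compact component. We then specialize to the Calabi--Yau torus and use the topological vertex \cite{AKMV,MNOP,IK}. Up to a factor depending only on the ratios $t_i/t_j$, the partition function is
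\[
Z^{\rm tor}=\sum_\mu Z_\mu\, s_\mu,\qquad Z_\mu=\sum_bZ_{\mu,b}(y)\,\bq^{\sigma_*b}.
\]
Here $Z_\mu$ is the vertex sum for $K_{S'}$ with the partition $\mu$ on one outer leg. The factor $s_\mu$ is a Schur function whose $m$-th power sum is $\pm\mathsf p_m/(y^{m/2}-y^{-m/2})$, where $\mathsf p_m=\sum_jt_j^m$.

For large $r$ the $s_\mu$ are linearly independent. Hence $\bq^\beta Z_\mu\in\cK$ whenever $\sigma\cdot\beta=|\mu|$. Taking $\mu$ with one row, the series $\bq^\beta Z_\mu/Z_{\mu,0}$ form a triangular basis. Its coefficients are rational in $y^{1/2}$, so we may regard $\cK$ as a space over the meromorphic germs at $\ep=0$.

Let $\cL(\ep)$ be the matrix $M_-M_+^{-1}$ of the space $e^{-\Pi^\pm/\ep^2}\cK$. By Step 1, $\cL_{\beta\beta'}$ vanishes unless $\beta-\beta'\in\cC$.

{\it Step 3: the bound.} The ratio $Z_{\mu,b}/Z_{\mu,0}$ is a sum over partitions of total size $O(|b|)$ on twelve edges. Each term is $\pm y^{O(\Lambda^2)}$ times a product of skew Schur functions of total degree $O(|b|)$. Their power sums are sums of $O(\Lambda)$ powers $y^{O(\Lambda^2)}$ and one term $\pm(y^{m/2}-y^{-m/2})^{-1}$, with $m=O(\Lambda)$.

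So on the circle $|\ep|=\Lambda^{-3}$ the ratio is at most $\Lambda^{C|b|}$, and its only possible pole inside is $\ep=0$. Thus $\cL(\ep)$ is moderate on this circle. By the maximum principle and \eqref{eq:reg}, it remains to show that $\cL(\ep)$ is regular at $\ep=0$.

{\it Step 4: regularity.} By Gopakumar--Vafa integrality for toric 3-folds \cite{Ko},
\[
\log Z^{\rm tor}=\sum_{j\ge1}\frac{h(y^j,\ \bq^j,\ \mathsf p_j,\mathsf p_{2j},\dots)}{j\,\langle j\rangle}.
\]
The coefficients of $h$ are Laurent polynomials in $y$, and $h=\pm\mathsf p_1+(\text{terms with }b\ne0)$.

Substitute for $\mathsf p_m$ a series $P_m$ supported on charges with $\sigma\cdot\beta=m$. By induction on the degree, choose $P_0,P_1,\dots$ so that $P_0+\log Z^{\rm tor}(P)$ and $\log Z$ agree on all non-negative charges. In both series, a denominator $\langle j\rangle$ occurs on a charge with $\sigma\cdot\beta=m$ only if $j\mid m$, and then $\langle j\rangle$ divides $\langle m\rangle$. Since $P_m$ enters as $\pm P_m/(m\langle m\rangle)$, all $P_m$ with $m\ge1$ are regular at $y=\pm1$.

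Moreover $e^{P_0}Z^{\rm tor}(P)=Z$. Otherwise the difference would be an element of $\cK$ whose terms of lowest degree are negative.

Now vary $P_m$ in the direction $\bq^\beta$. We obtain elements of $\cK$,
\[
\pm m\langle m\rangle\,\bq^\beta\,\frac{\partial\log Z^{\rm tor}}{\partial\mathsf p_m}(P)\cdot Z\quad(\sigma\cdot\beta=m\ge1),\qquad \bq^\beta Z\quad(\sigma\cdot\beta=0),
\]
which form a triangular basis. The derivative involves only terms with $j\mid m$, so each element is $Z$ times a series regular at $y=\pm1$. After multiplication by $e^{-\Pi^\pm/\ep^2}$ this basis is regular at $\ep=0$. Hence so is $\cL(\ep)$.
\end{proof}

\section{Asymptotics of the BPS index}

\subsection{Two families of modular forms}

For a power series $u$ in $q$, let $\sH_u$ multiply the coefficient of $Q^b$ by $e^{uI(b)\ep^2}$. Since $I$ is quadratic in $b$, this is a heat operator. Let $\nabla Q^b=bQ^b$, and let $\Pi_u$ solve $\partial_u\Pi_u=\frac12(\nabla\Pi_u)^2$ with $\Pi_0=\Pi$. Conjugating $\partial_u-\ep^2I$ by $e^{\Pi_u/\ep^2}$ gives an operator regular at $\ep=0$. Therefore
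\begin{equation}\label{eq:heat}
\sH_u\,e^{\Pi/\ep^2}\big(Y+O(\ep)\big)=e^{\Pi_u/\ep^2}\big(K_uY+O(\ep)\big).
\end{equation}
Here $K_u$ is unitriangular; it is the coefficient of $\ep^0$ in $e^{-\Pi_u/\ep^2}\sH_ue^{\Pi/\ep^2}$.

Suppose that $\Pi$ is moderate and that $u$ is a fixed multiple of $E_2(\tau)$ or $E_2(2\tau)$. Then $\Pi_u$ is moderate, being a coefficient of $\log\sH_ue^{\Pi/\ep^2}$. So is $K_u$, because only $O(\deg(\beta-\beta'))$ powers of $uI$ enter its $(\beta,\beta')$ entry. Note also that $c\,\Pi(Q^2)$ flows to $c\,\Pi_{4cu}(Q^2)$.

Let $\tilde\cF_0=(\cF_0)_{E_2/12}$. We define $G^\pm=\sum G_b^\pm(\tau)Q^b=\sum G^\pm_\beta\, Q^bq^{\nu-1/2}$ by
\begin{align*}
q^{-1/2}\,\sH_{E_2(\tau)/12}\,Z\big|_{y=e^{i\ep}}&=e^{\tilde\cF_0(\tau,Q)/\ep^2}\big(G^++O(\ep)\big),\\
q^{-1/2}\,\sH_{E_2(2\tau)/6}\,Z\big|_{y=-e^{i\ep}}&=e^{\tilde\cF_0(2\tau,Q^2)/8\ep^2}\big(G^-+O(\ep)\big).
\end{align*}
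Thus $G^\pm$ and $Y^\pm$ differ by moderate unitriangular matrices.

The factor $\sH$ cancels the exponential in the Jacobi transformation law. By (B), the $Q^b$-coefficient of $\tilde\cF_0$ is modular of weight $-2$ with character $\kappa^k$, and $G_b^+$ is a weakly holomorphic form of weight $-6$ for $SL_2(\Z)$, with character $\kappa^{k+1}$.

By Proposition \ref{prop:jacobi}, the expansion of $\psi_b$ at $z=1/2$ obeys the same law under $\Gamma_0(2)$, with the extra sign $(-1)^{Ic/2}$, where $c$ is the lower left entry. The $Q^{2b'}$-coefficient of $\tilde\cF_0(2\tau,Q^2)$ has character $(-1)^{(f\cdot b')c/2}$. By \eqref{eq:parity} these signs are compatible. So $G_b^-$ is a weakly holomorphic form of weight $-6$ for $\Gamma_0(2)$, with a character of order at most $2$. At the cusp $0$ we write
\[
G_b^-(\tau)=(-i\tau)^6\,\hat G_b(\rho),\qquad \rho=-\frac1{2\tau},\quad p=e^{2\pi i\rho}.
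\]

Since the weight is negative, Rademacher's formula \cite{Zu} expresses the coefficient of $q^\mu$, $\mu\ge0$, through the polar terms. A term $q^{-j}$ contributes at most $\Lambda^Ce^{4\pi\sqrt{j\mu}}$. A term $p^{-j}$ of $\hat G_b$ contributes
\begin{equation}\label{eq:rad}
2\pi\Big(\frac{j}{2\mu}\Big)^{7/2}I_7\Big(4\pi\sqrt{j\mu/2}\Big)+O\Big(\Lambda^Ce^{\frac{4\pi}3\sqrt{j\mu/2}}\Big),
\end{equation}
where $I_7$ is the Bessel function, and the limit is understood if $\mu=0$. Put
\[
\Big\|\sum c_jp^j\Big\|_t=\sum|c_j|\,e^{-\pi j/t},\qquad 1\le t\le C\Lambda .
\]
Then the polar terms of a series $w$ contribute at most $\Lambda^C\|w\|_t\,e^{2\pi t\mu}$.

Let $L=\Lambda^{C\Lambda}$ and $M^\pm(K)=\max\{|Y_\beta^\pm|:\deg\beta\le\Lambda,\ k\le K\}$. A non-negative charge has $k\le n$. So Proposition \ref{prop:negative} gives
\begin{equation}\label{eq:low}
|G^\pm_\beta|\le L\,M^\pm(K)\qquad\text{if }\deg\beta\le\Lambda\text{ and }n\le K .
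\end{equation}
The terms with $k=0$ are explicit by (B), and are at most $L$.

\subsection{The polar terms}
Put $\Lambda_1=e^{\log^2\Lambda}$.

\begin{lem}\label{lem:pert}
{\rm(i)} $|N_1(\beta)|\le e^{Cd\log^2d}$ for $d=\deg\beta\ge2$.

{\rm(ii)} For $b\ne0$, the $Q^b$-coefficients of $\cF_0$, $\cF_1$ and $|\alpha|^{-2}\partial_\alpha^2\cF_0$, with $q$ replaced by $p$, have norm $\|\cdot\|_t\le\Lambda_1^{C|b|}e^{2\pi tk}$.
\end{lem}

\begin{proof}
(i) The polar terms of $G_b^+$ have $n\le k/2$. Rademacher's formula and \eqref{eq:low} give $M^+(K)\le L\,M^+(K/2)$. After $O(\log\Lambda)$ steps we get $|Y^+_\beta|\le e^{C\Lambda\log^2\Lambda}$. Use this for each degree, and take the logarithm.

(ii) Since $\partial^2_\alpha\cF_0$ is quadratic in $\alpha$, it suffices to treat finitely many $\alpha$, including $0$. Replace $I$ by $I+k|\alpha|^2/2$ in $\sH$, and consider
\[
\log\sH_{E_2/12}\exp\big(\cF_0/\ep^2+\cF_1-\tfrac12\partial_\alpha^2\cF_0\big).
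\]
By (B) and \eqref{eq:heat}, the coefficients of $Q^b\ep^{-2}$ and $Q^b\ep^0$ are modular of weights $-2$ and $0$, with character $\kappa^k$ and poles of order at most $k/2$. Each is one of four fixed forms times a polynomial in the $j$-invariant. This polynomial is determined, with a loss $C^k$, by the Fourier coefficients with $\nu\le0$. By (C) and (i), these are at most $\Lambda_1^{C|b|}$.

A point of imaginary part $1/(2t+1)$ is equivalent to a point of the fundamental domain of height at most $2t+1$. So Cauchy's estimate gives the stated bound for the two modular forms. Finally, undo $\sH$. The operations $\exp$, $\sH_{-E_2/12}$ and $\log$ preserve bounds of this shape, because $\|\cdot\|_t$ is submultiplicative, $k$ is additive, and $\|E_2\|_t\le\Lambda^C$.
\end{proof}

\begin{prop}\label{prop:deep}
The deep part of $\hat G_b$ equals that of a sum of at most $\Lambda^C$ series $w_{\xi,b'}$. These are indexed by a wall $\xi$ and an effective class $b'$ with $b=b_\xi+2b'$, and they satisfy
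\begin{equation}\label{eq:norm}
\|w_{\xi,b'}\|_t\le\Lambda_1^{C(1+|b'|)}\exp2\pi\Big(\frac{x^2}{8t}+t\,(f\cdot b'+2)\Big).
\end{equation}
For $a=1$, $\alpha=0$, $b'=0$, the series is \eqref{eq:principal}.
\end{prop}

\begin{proof}
Put $\lambda=4\rho\ep$. Proposition \ref{prop:jacobi} and the transformation laws under inversion give
\begin{gather*}
e^{IE_2(2\tau)\ep^2/6}\,\psi_b\big(\tau,\tfrac12+\tfrac\ep{2\pi}\big)=(-1)^k(-i\tau)^6\,e^{IE_2(\rho)\lambda^2/96}\,\Psi_b(p,\lambda),\\
\tilde\cF_0(2\tau,Q^2)/8\ep^2=2\tilde\cF_0^\flat/\lambda^2 .
\end{gather*}
So $\sum\hat G_bQ^b$ is the coefficient of $\lambda^0$ in
\[
e^{-2\tilde\cF_0^\flat/\lambda^2}\;\sH_{E_2(\rho)/96}\sum(-1)^k\Psi_bQ^b,
\]
where $\sH$ is now taken in the variable $\lambda$. Every monomial $Q^bp^j$ of $\tilde\cF_0^\flat$ has $j\ge-k/4$. Hence only deep terms of the $\Psi_b$ affect deep terms of the $\hat G_b$, and we may substitute Proposition \ref{prop:wall}.

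The exponent $2\cF_0^\flat$ flows to $2\tilde\cF_0^\flat$, so \eqref{eq:heat} applies. We take for $w_{\xi,b'}$ the $Q^b$-coefficient of
\[
(-1)^k\epsilon_\xi\,p^{-1-x^2/4}\,K_{E_2/96}\big(Q^{b_\xi}W_\xi^\flat\big).
\]
Since $x$ lies in the positive cone, all of $a$, $x$, $|\alpha|^2$ and $b'$ are $O(\Lambda)$.

The part of $e^{2\cF_1}$ with $b=0$ is $p\,\eta(\rho)^{-24}$, of norm at most $Ce^{4\pi t}$. All other factors are bounded by Lemma \ref{lem:pert}. Derivatives in $p$ are handled by using that lemma with $t+1$ in place of $t$. This gives \eqref{eq:norm}.
\end{proof}

Let $\beta=(b,\nu)$ with $\nu\ge1/2$ real. The minimum over $t>0$ of the exponent in \eqref{eq:norm} plus $2\pi t(\nu-\frac12)$ is $\cS(x,\nu+\frac32+f\cdot b')$. Moreover
\[
\big(ax,\ \nu+\tfrac32+f\cdot b'\big)=\beta+\tfrac{c_2}8-2\sigma_*\big(b'+|\alpha|^2f\big).
\]
So \eqref{eq:amgm} shows that, for a suitable $t$,
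\begin{equation}\label{eq:source}
\|w_{\xi,b'}\|_t\,e^{2\pi t(\nu-1/2)}\le\Lambda_1^{C(1+|b'|)}\Big(e^{C\Lambda}+\exp\tfrac1a\,s_J\big(\deg(\beta+\tfrac{c_2}8)-2|b'|-2|\alpha|^2|f|\big)\Big).
\end{equation}
The term $e^{C\Lambda}$ covers the case where the optimal $t$ is less than $1$; there we take $t=1$.

It remains to bound the polar terms which are not deep. They are controlled by the charges with $\nu\le k/4$, that is, with $n\le3k/4$. The point is that these charges are negative.

\begin{lem}\label{lem:shallow}
Let $k\ge1$, let $d_0=\deg(b,k/4)\le\Lambda$, and let $\mathsf m=\max_{\nu\le k/4}|G^-_{(b,\nu)}|$. Then the coefficients of $p^j$ in $\hat G_b$ with $-1-k/4\le j<0$ are at most
\[
L\,\mathsf m+e^{s_J(d_0)+C\Lambda\log^2\Lambda}.
\]
\end{lem}

\begin{proof}
Let $\varphi=\eta(2\tau)^{24}/\eta(\tau)^{24}=q+\cdots$ be the Hauptmodul of $\Gamma_0(2)$. At the other cusp, $\varphi^{-1}=2^{12}p\prod(1+p^j)^{24}$. The elliptic point is $\varphi=-1/64$, so $\sqrt{1+64\varphi}$ is holomorphic in $\tau$. For a suitable $\delta\in\{0,\frac12\}$ we therefore have a finite expansion
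\[
G_b^-=\eta(\tau)^{-12}(1+64\varphi)^\delta\sum_{l\in k/2+\Z,\ l\ge-k/2}c_l\,\varphi^l .
\]
The same formula, with $\eta(2\rho)$ in place of $\eta(\tau)$, gives $\hat G_b$. The $l$-th term begins with $q^{l-1/2}$ at one cusp and with $p^{-1-l-\delta}$ at the other.

So for $l\le k/4$ we have $|c_l|\le C^k\mathsf m$, and these terms contribute at most $L\mathsf m$. For $l>k/4$, $c_l$ is determined by the deep part.

Expand each $w=w_{\xi,b'}$ in the same way, in descending powers of $\varphi$, with coefficients $a_l(w)$. (Exponents of $p$ in a class modulo $\Z$ which does not occur in $\hat G_b$ may be discarded.) Then $c_l=\sum_wa_l(w)$ for $l>k/4$. Thus the part of $\hat G_b$ with $l>k/4$ is $\sum w$, minus the terms $a_l(w)$ with $l\le k/4$. Among the latter, only those with $l\ge-1$ are polar.

The number $a_l(w)$ is, up to a constant factor, the integral of
\[
w\,\varphi^{-l}\cdot\eta(2\rho)^{12}(1+64\varphi)^{-\delta}\,d\varphi/\varphi
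\]
over a period of the line $\operatorname{Im}\rho=1/2t$. The factor after the dot is a holomorphic modular form, and is $O(\Lambda^C)$ there. Since $\varphi^{-1}$ has positive coefficients in $p$, we have $|\varphi^{-1}|\le e^{2\pi t}$ on this line. Also $|\varphi|\le e^{Ct}$. Hence
\[
|a_l(w)|\le L\,\|w\|_t\,e^{2\pi tk/4}\qquad(-1\le l\le k/4).
\]
The polar coefficients of $w$ itself are at most $\|w\|_t$. Now apply \eqref{eq:source} with $\nu=\frac k4+\frac12$.
\end{proof}

\begin{exmp}
Let $b$ be a section of $S$, so that $k=1$. The curve $\sigma_*b$ gives $c_{-1/2}=\frac14$, and the only deep term $p^{-3/2}$ gives $c_{1/2}=64$. Hence
\[
G_b^-=\frac{E_4(\tau)}{\eta(\tau)^{12}}\cdot\frac1{4\,\eta(\tau)^4\eta(2\tau)^4}.
\]
Up to normalization, the second factor is the product formula of \cite[\S4.3]{HST} at $\lambda=\pi$.
\end{exmp}

\subsection{Proofs of the main theorems}\quad

\smallskip
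\noindent{\it Proof of Theorem \ref{thm:upper}.}
Let $\deg\beta\le\Lambda$ and $1\le k\le K$. If $n\le3k/4$, then \eqref{eq:low} bounds $G^-_\beta$ by $L\,M^-(3K/4)$.

Otherwise use Rademacher's formula. The deep terms are bounded by \eqref{eq:source}. The other polar terms have order $O(\Lambda)$, so their Bessel factors are $e^{O(\Lambda)}$. Their coefficients are bounded by \eqref{eq:low} and Lemma \ref{lem:shallow}. Returning to $Y^-$, we find
\[
M^-(K)\le L\,M^-(3K/4)+e^{s_J(\Lambda)+C\Lambda\log^2\Lambda}.
\]
After $O(\log\Lambda)$ steps this gives
\begin{equation}\label{eq:apriori}
|Y^-_\beta|,\ |G^-_\beta|\le e^{s_J(d)+Cd\log^2(d+2)},\qquad d=\deg\beta .
\end{equation}
The exponent is superadditive in $d$, so $\log Y^-$ satisfies a bound of the same form. By (A), (C) and Lemma \ref{lem:pert}(i),
\begin{equation}\label{eq:omega}
(\log Y^-)_\beta=\sum_{j\mid\beta,\ j\text{ odd}}\frac{\Omega(\beta/j)}{4j}+O\big(e^{Cd\log^2(d+2)}\big),
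\end{equation}
because the even $j$ involve only $n_0$ and $n_1$. M\"obius inversion finishes the proof. \qed

\medskip
\noindent{\it Proof of Theorem \ref{thm:main}.}
Choose $J$ with $J^3=1$ and $J^2$ proportional to $\beta+c_2/8$. It stays in a compact set of polarizations. Put $\Lambda=\deg\beta$ and
\[
\cS_0=\cS(\beta+c_2/8)=s_J\big(\deg(\beta+c_2/8)\big).
\]

We first compute $G^-_\beta$. Since $\nu>k/2$, we have $d_0\le(1-c)\Lambda$. By \eqref{eq:apriori} and Lemma \ref{lem:shallow}, the polar terms which are not deep contribute $O(e^{(1-c)\cS_0})$. By \eqref{eq:source}, so do the series $w_{\xi,b'}$ with $a\ge3$. Up to such errors, a series with $a=1$ contributes at most
\[
\Lambda_1^{C(1+|b'|)}\exp\big(\cS_0-c\sqrt\Lambda\,(|b'|+|\alpha|^2)\big).
\]
So everything except the principal term is $O(e^{\cS_0-c\sqrt\Lambda})$. For the principal term, the error in \eqref{eq:rad} contributes $O(e^{\cS_0/2})$.

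Put $x=b+\frac32f$, $\mu=\nu-\frac12$ and $e_j=\frac{x^2}8-\frac{j-1}2$. Up to these errors,
\[
G^-_\beta=2\pi\sum_{e_j>(k+4)/8}c_{24}(j)\Big(\frac{x^2}2+1-k-j\Big)\Big(\frac{e_j}\mu\Big)^{7/2}I_7\big(4\pi\sqrt{e_j\mu}\big).
\]
We have $c_{24}(j)\sim2^{-1/2}j^{-27/4}e^{4\pi\sqrt{j-1}}$ and $I_7(u)\sim e^u/\sqrt{2\pi u}$. The exponent $4\pi(\sqrt{j-1}+\sqrt{e_j\mu})$ is concave in $j$. Its maximum is $\pi\sqrt{2x^2(\mu+2)}=\cS_0$. This is attained at $j-1=x^2/(2\mu+4)\asymp\Lambda$, where the second derivative is $\sim-\pi j^{-3/2}$. Laplace's method gives
\begin{equation}\label{eq:G}
G^-_\beta\sim\pi x^2\Big(\frac{x^2}{2\nu}\Big)^{-6}\Big(\frac{x^2}{8\nu}\Big)^{7/2}\frac{e^{\cS_0}}{\sqrt{2\pi\cS_0}}\sim2^{-21/4}\,\nu^{9/4}(b^2)^{-7/4}e^{\cS_0}.
\end{equation}

Next let $\beta-\beta'\in\cC$ have degree $r>0$. Then
\begin{equation}\label{eq:near}
|G^-_{\beta'}|\le\Lambda_1^{Cr}\exp\big(\cS_0+s_J(\Lambda-r)-s_J(\Lambda)\big).
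\end{equation}
For $r\le c\Lambda$ this follows from \eqref{eq:amgm} and from \eqref{eq:G} in a slightly larger cone. For $r>c\Lambda$ it follows from \eqref{eq:apriori}. Now $s_J(\Lambda)-s_J(\Lambda-r)\ge r\,s_J(\Lambda)/\Lambda\ge cr\sqrt\Lambda$. As $Y^-$ is obtained from $G^-$ by a moderate unitriangular matrix, we get $Y^-_\beta\sim G^-_\beta$, and \eqref{eq:near} holds for $Y^-$ too.

Finally, consider a product of at least two factors in $(\log Y^-)_\beta$. Let its largest factor have degree $\Lambda-r$, and bound that factor by \eqref{eq:near}. The other factors have degree at most $\Lambda/2$. By \eqref{eq:apriori}, their product is at most $\Lambda_1^{Cr}\exp(2^{-1/2}r\,s_J(\Lambda)/\Lambda)$. There are at most $C^r$ such decompositions. So all these products together are $O(e^{\cS_0-c\sqrt\Lambda})$. By \eqref{eq:omega} and Theorem \ref{thm:upper}, $\Omega(\beta)\sim4G^-_\beta$. \qed

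\medskip
\noindent{\it Proof of Theorem \ref{thm:degree}.}
The function $J\mapsto s_J(J\cdot\beta)$ is critical at $H$ only if $\beta$ is proportional to $H^2$. So, by Theorem \ref{thm:upper} and compactness, the charges of degree $d$ outside a small cone around $H^2$ contribute $O(e^{(1-c)s_H(d)})$.

Inside this cone Theorem \ref{thm:main} applies. The terms are positive and of size $\asymp d^{-5/4}\exp\cS(\beta+c_2/8)$. On the hyperplane $H\cdot\beta=d$, the exponent has the nondegenerate maximum $s_H(d+c_2\cdot H/8)$, with Hessian of order $d^{-1/2}$. The charges in this hyperplane form a coset of a fixed lattice of rank $10$. The Gaussian sum thus contributes a factor $\asymp d^{10/4}$. \qed

\begin{rem}
For theories with more supersymmetry, Sen \cite{Sen} found the logarithmic correction $-\frac14(n_V-3)\log\Lambda$ at fixed charges and spin, where $n_V$ is the number of gauge fields. Take $n_V=19$. Gaussian sums over the spin and over the eight Mordell--Weil charges add $\frac34$ and $\frac84$ to the coefficient. The result $-\frac54$ is the degree of the prefactor in Theorem \ref{thm:main}.
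\end{rem}

\begin{thebibliography}{MNOP}
\bibitem[AKMV]{AKMV} M. Aganagic, A. Klemm, M. Mari\~no, C. Vafa, \emph{The topological vertex}, Comm. Math. Phys. 254 (2005).
\bibitem[AKP]{AKP} S. Alexandrov, A. Klemm, B. Pioline, \emph{Large order enumerative geometry, black holes and black rings}, arXiv:2605.19552.
\bibitem[Br]{Br} T. Bridgeland, \emph{Fourier--Mukai transforms for elliptic surfaces}, J. reine angew. Math. 498 (1998).
\bibitem[BM]{BM} T. Bridgeland, A. Maciocia, \emph{Fourier--Mukai transforms for K3 and elliptic fibrations}, J. Algebraic Geom. 11 (2002).
\bibitem[CDKL]{CDKL} A. Castro, J. Davis, P. Kraus, F. Larsen, \emph{5D black holes and strings with higher derivatives}, JHEP (2007).
\bibitem[DM]{DM} F. Denef, G. Moore, \emph{Split states, entropy enigmas, holes and halos}, JHEP (2011).
\bibitem[DIW]{DIW} A. Doan, E. Ionel, T. Walpuski, \emph{The Gopakumar--Vafa finiteness conjecture}, arXiv:2103.08221.
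\bibitem[GV]{GV} R. Gopakumar, C. Vafa, \emph{M-theory and topological strings II}, hep-th/9812127.
\bibitem[GHLS]{GHLS} M. Guica, L. Huang, W. Li, A. Strominger, \emph{$R^2$ corrections for 5D black holes and rings}, hep-th/0505188.
\bibitem[HKS]{HKS} T. Hartman, C. Keller, B. Stoica, \emph{Universal spectrum of 2d conformal field theory in the large $c$ limit}, JHEP (2014).
\bibitem[HST]{HST} S. Hosono, M.-H. Saito, A. Takahashi, \emph{Relative Lefschetz action and BPS state counting}, Int. Math. Res. Not. (2001).
\bibitem[HKK]{HKK} M. Huang, S. Katz, A. Klemm, \emph{Topological string on elliptic CY 3-folds and the ring of Jacobi forms}, JHEP (2015).
\bibitem[HKMT]{HKMT} M. Huang, A. Klemm, M. Mari\~no, A. Tavanfar, \emph{Black holes and large order quantum geometry}, arXiv:0704.2440.
\bibitem[IP]{IP} E. Ionel, T. Parker, \emph{The Gopakumar--Vafa formula for symplectic manifolds}, Ann. of Math. 187 (2018).
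\bibitem[IK]{IK} A. Iqbal, A.-K. Kashani-Poor, \emph{The vertex on a strip}, Adv. Theor. Math. Phys. 10 (2006).
\bibitem[Ir]{Ir} H. Iritani, \emph{Convergence of quantum cohomology by quantum Lefschetz}, J. reine angew. Math. 610 (2007).
\bibitem[JS]{JS} D. Joyce, Y. Song, \emph{A theory of generalized Donaldson--Thomas invariants}, Mem. Amer. Math. Soc. 217 (2012).
\bibitem[KKV]{KKV} S. Katz, A. Klemm, C. Vafa, \emph{M-theory, topological strings and spinning black holes}, Adv. Theor. Math. Phys. 3 (1999).
\bibitem[Ko]{Ko} Y. Konishi, \emph{Integrality of Gopakumar--Vafa invariants of toric Calabi--Yau threefolds}, Publ. RIMS 42 (2006).
\bibitem[La]{La} A. Langer, \emph{Semistable sheaves in positive characteristic}, Ann. of Math. 159 (2004).
\bibitem[LW]{LW} J. Li, B. Wu, \emph{Good degeneration of Quot-schemes and coherent systems}, Comm. Anal. Geom. 23 (2015).
\bibitem[MNOP]{MNOP} D. Maulik, N. Nekrasov, A. Okounkov, R. Pandharipande, \emph{Gromov--Witten theory and Donaldson--Thomas theory I}, Compos. Math. 142 (2006).
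\bibitem[MOOP]{MOOP} D. Maulik, A. Oblomkov, A. Okounkov, R. Pandharipande, \emph{Gromov--Witten/Donaldson--Thomas correspondence for toric 3-folds}, Invent. Math. 186 (2011).
\bibitem[MT]{MT} D. Maulik, Y. Toda, \emph{Gopakumar--Vafa invariants via vanishing cycles}, Invent. Math. 213 (2018).
\bibitem[OP]{OP} G. Oberdieck, A. Pixton, \emph{Gromov--Witten theory of elliptic fibrations: Jacobi forms and holomorphic anomaly equations}, arXiv:1709.01481.
\bibitem[OS]{OS} G. Oberdieck, J. Shen, \emph{Curve counting on elliptic Calabi--Yau threefolds via derived categories}, J. Eur. Math. Soc. 22 (2020).
\bibitem[Pa]{Pa} J. Pardon, \emph{Universally counting curves in Calabi--Yau threefolds}, arXiv:2308.02948.
\bibitem[Sen]{Sen} A. Sen, \emph{Logarithmic corrections to rotating extremal black hole entropy in four and five dimensions}, arXiv:1109.3706.
\bibitem[SV]{SV} A. Strominger, C. Vafa, \emph{Microscopic origin of the Bekenstein--Hawking entropy}, Phys. Lett. B 379 (1996).
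\bibitem[To]{To} Y. Toda, \emph{Hall algebras in the derived category and higher rank DT invariants}, arXiv:1601.07519.
\bibitem[Va]{Va} C. Vafa, \emph{Black holes and Calabi--Yau threefolds}, Adv. Theor. Math. Phys. 2 (1998).
\bibitem[Zu]{Zu} H. Zuckerman, \emph{On the coefficients of certain modular forms belonging to subgroups of the modular group}, Trans. Amer. Math. Soc. 45 (1939).
\end{thebibliography}
\end{document}
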